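# Beating the SDP Threshold on Bounded-Degree CSPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a maximum constraint satisfaction problem always becomes strictly easier to approximate when each variable occurs in a bounded number of constraints. This is known for approximation-resistant predicates, and for several binary problems, such as Max-Cut and Max 2-SAT, whose optimal rounding is explicit. We prove it for every Boolean CSP, of any arity, whose predicates are unchanged by complementing all variables. If the basic SDP of such a problem has integrality ratio $\alpha<1$, then for every fixed $d$, SDP rounding followed by one round of local improvement gives a polynomial-time $(\alpha+\gamma)$-approximation on instances of degree $d$, where $\gamma=\exp(-\exp(O(d^4)))$. For arbitrary CSPs the answer is negative: we give a Boolean CSP that is exactly as hard at constant degree as in general. The positive result rests on a dimension-free anti-concentration theorem for arbitrary Gaussian rounding functions.

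## 1 Introduction

Maximum constraint satisfaction is a common framework for Max-Cut, Max-SAT and many other basic optimization problems. A Boolean *language* is a finite set $\Lambda$ of predicates $P:\{\pm1\}^k\to\{0,1\}$, none identically zero. An instance of Max-CSP($\Lambda$) consists of variables $x_1,\dots,x_n$ and constraints $C$. Each constraint has a weight $w_C\ge0$ and applies some $P_C\in\Lambda$ to a tuple of distinct variables. The goal is to maximize $\mathrm{val}(x)=\sum_C w_CP_C(x)$, and $\mathrm{OPT}$ denotes the maximum.

We call $\Lambda$ *even* if $P(-x)=P(x)$ for all $P\in\Lambda$. Examples are Max-Cut, Max 2-Lin(2), and NAE-SAT and Set Splitting with any finite set of clause sizes. For an even language, the basic semidefinite relaxation has a unit vector $v_i$ for each variable and a distribution $\mu_C$ on assignments to the variables of each constraint:

$$\max\ \sum_C w_C\,\mathbb E_{x\sim\mu_C}[P_C(x)]\qquad\text{s.t. }\ \mathbb E_{x\sim\mu_C}[x_jx_k]=\langle v_j,v_k\rangle\ \text{ for all } C\text{ and } j,k\in C.\tag{1}$$

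(The general relaxation also tracks first moments. For even predicates these can be set to zero.) The *integrality ratio* $\alpha=\alpha(\Lambda)$ is the infimum, over all instances, of $\mathrm{OPT}$ divided by the SDP optimum. Every ratio below $\alpha$ is achievable in polynomial time, and under the Unique Games Conjecture [Kho02] every ratio above $\alpha$ is NP-hard [Rag08, RS09]. For Max-Cut, $\alpha$ is the Goemans–Williamson constant [GW95]. For most languages, neither $\alpha$ nor a rounding that attains it is known. See [BHPZ21] for the case of NAE-SAT.

**Bounded-degree instances.** An instance has *degree* $d$ if every variable lies in at most $d$ constraints. By Trevisan's degree reduction [Tre01], the advantage that this restriction gives tends to zero as $d$ grows. Is the advantage always positive?

Håstad [Hås00] showed that the ratio of a random assignment can be beaten by $\Omega(1/d)$ (see also [BMO+15]). This answers the question for approximation-resistant predicates. For Max-Cut, Feige, Karpinski and Langberg [FKL02] gained $\Omega(1/d^4)$ by applying local improvement after hyperplane rounding. Hsieh and Kothari [HK23] raised this to $\Omega(1/(d^2\log d))$, and Buhai et al. [BGH+26] obtained the nearly optimal $\Omega(1/(d\log d))$. The latter authors suggest that rounding followed by vertex-level local search may be the optimal algorithm for all bounded-degree CSPs. Ghoshal et al. [GHL+26] and Ghosh [Gho26] improved on threshold rounding for binary Boolean predicates, under geometric conditions on the SDP solution that hold for Max 2-SAT and some of its relatives.

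Each of these results improves an explicit rounding. To our knowledge, none applies to a language whose optimal rounding is unknown.

**Our results.** We answer the question positively for all even Boolean languages.

**Theorem 1.1 (Main Theorem).** *Let $\Lambda$ be an even Boolean language with integrality ratio $\alpha<1$. For every fixed $d$, there is a randomized polynomial-time algorithm that, on any weighted instance of degree $d$, finds an assignment of expected value at least*
$$(\alpha+\gamma)\cdot\mathrm{OPT},\qquad \gamma=\exp(-\exp(O(d^4))).$$
*The hidden constant depends only on $\Lambda$.*

Without a hypothesis on the language, the answer is negative.

**Proposition 1.2.** *There are a Boolean language $\Lambda_0$ and a constant $d_0$ with the following properties. In every instance of Max-CSP($\Lambda_0$), one of the two constant assignments satisfies at least half of the weight. On instances of degree $d_0$, it is NP-hard to distinguish whether all of the weight or at most half of it can be satisfied.*

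The gain in Theorem 1.1 is tiny, and the running time has a very large factor depending on $d$. For Max-Cut itself, [BGH+26] is far stronger. We do not determine the true dependence on $d$, and we do not decide the question for particular non-even problems such as Max-SAT.

### 1.1 Technical overview

We follow the round-then-improve framework of [FKL02, HK23]. The difficulty is that we know almost nothing about the rounding. It is some function $f:\mathbb R^T\to\{\pm1\}$ of $T$ Gaussian projections, and $T$ may grow as its ratio approaches $\alpha$. Our estimates must therefore be independent of $T$.

**1. Rounding reproduces local solutions.** We strengthen the SDP so that the vectors around each variable $i$ come from a true distribution on assignments. We also give each variable private noise of rate $\varepsilon$, which costs $O(\varepsilon)$ in value. Let $x^*$ be a local assignment of non-negligible probability. Section 2 shows that, up to a global sign, the rounding outputs $x^*$ with probability $\Omega_d(\varepsilon^{2/3})$, and does the same for $x^*$ with its $i$-th bit flipped. To prove this, we place the vectors at corners of a box, show that some corner is undecided, and use the symmetry of the box to move that corner to $i$.

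**2. Either flips matter or noise is free.** Suppose that single flips noticeably change the value of the SDP's local assignments. By the first step, the rounding lands on the worse side of such a flip often enough for local improvement to gain $\Omega_d(\varepsilon^{2/3})$. For small $\varepsilon$ this exceeds the $O(\varepsilon)$ loss.

Otherwise, we can rerandomize an independent set of variables inside the SDP solution at almost no cost. The Gram matrix then becomes well conditioned, so the rounding produces every local assignment with probability $\Omega_d(1)$. Local improvement gains in this case too.

## 2 Key Geometric Theorem

We first fix the class of roundings. Let $f:\mathbb R^T\to\{\pm1\}$ be measurable, let $\varepsilon\in(0,1)$, and put $\sigma=\sqrt{1-(1-\varepsilon)^2}\ge\sqrt\varepsilon$. Given unit vectors $v_j$, let $g_j\in\mathbb R^T$ list the inner products of $v_j$ with $T$ independent standard Gaussian vectors, shared by all $j$. Let $z_j\sim\mathcal N(0,I_T)$ be independent of each other and of the $g_j$. The *$(f,\varepsilon)$-rounding* is
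$$X_j=f\big((1-\varepsilon)g_j+\sigma z_j\big).$$
Define
$$F(y)=\Pr_z\big[f((1-\varepsilon)y+\sigma z)=1\big],\qquad Q(y)=F(y)\,(1-F(-y)).$$
Write $\mathbb EQ$ for the mean of $Q$ under $\mathcal N(0,I_T)$. It is the probability that two variables with antipodal vectors get the labels $+1$ and $-1$, in that order. Conditioned on $g=(g_j)_j$, the labels are independent, and
$$\Pr[X_j=b\mid g]\ \ge\ Q(b\,g_j)\qquad\text{for } b\in\{\pm1\}.\tag{2}$$
Also $Q(y)+Q(-y)\le1$, so $\mathbb EQ\le1/2$. We write $x^{\oplus i}$ for $x$ with its $i$-th bit flipped.

**Theorem 2.1 (Geometric theorem).** *Let $|B|\le L$, let $\mu$ be a distribution on $\{\pm1\}^B$, and let $(v_j)_{j\in B}$ satisfy $\langle v_j,v_k\rangle=\mathbb E_\mu[x_jx_k]$. Let $X$ be their $(f,\varepsilon)$-rounding. Suppose that $\mathbb EQ\ge q>0$ and $\mu(x^*)\ge\lambda$, where $0<\lambda\le1/2$. Then for every $i\in B$ there is $x\in\{x^*,-x^*\}$ such that*
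$$\min\big\{\Pr[X=x],\ \Pr[X=x^{\oplus i}]\big\}\ \ge\ \kappa\,\varepsilon^{2/3},$$
*where*
$$\kappa=\kappa(L,\lambda,q)=\frac12\left(\frac{q^{(L+1)\lambda^{-L^2}}}{10(L+1)2^{L^2}}\right)^{4/3}.$$

The application uses two features of this bound: $\kappa$ does not depend on $T$, $f$ or $\varepsilon$, and the exponent of $\varepsilon$ is less than one. The vectors may be linearly dependent, or even equal.

We need two known inequalities. The first follows from [CDP15, Theorem 1(ii)], since $\varphi^p\ge\varphi$ for $\varphi\in[0,1]$. Its two-variable case is Borell's reverse hypercontractivity [Bor82].

**Lemma 2.2 (Reverse Hölder inequality).** *Let $Y_1,\dots,Y_k\in\mathbb R^T$ be centered and jointly Gaussian with covariance $G\otimes I_T$. Suppose that $G$ has unit diagonal and $G\succeq pI$, with $0<p\le1$. For measurable $\varphi_j:\mathbb R^T\to[0,1]$,*
$$\mathbb E\prod_j\varphi_j(Y_j)\ \ge\ \prod_j\big(\mathbb E\varphi_j(Y_j)\big)^{1/p}.$$

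**Lemma 2.3 (Gaussian $L^1$ Poincaré inequality [Pis86]).** *If $\Psi$ is a smooth Lipschitz function of a standard Gaussian vector, then $\mathbb E|\Psi-\mathbb E\Psi|\le\sqrt{\pi/2}\;\mathbb E\|\nabla\Psi\|$.*

### 2.1 Gaussian boxes

Let $m=L^2$. For $s=1,\dots,m$, let $(a_s^+,a_s^-)$ be a pair of standard Gaussian vectors in $\mathbb R^T$ with correlation $2\lambda-1$, and let different pairs be independent. Given a probability vector $(\nu_1,\dots,\nu_m)$, define the *corners*
$$y_\omega=\sum_{s=1}^m\sqrt{\nu_s}\;a_s^{\omega_s},\qquad \omega\in\{\pm1\}^m.$$
Each corner is a standard Gaussian vector, and
$$\mathrm{Cov}(y_\omega,y_{\omega'})=\Big(\lambda+(1-\lambda)\sum_s\nu_s\,\omega_s\omega'_s\Big)I_T.\tag{3}$$

The next lemma is a Gaussian form of the usual product argument in Euclidean Ramsey theory [FR90]. Related uses of reverse hypercontractivity appear in [HHM18, GL25].

**Lemma 2.4.** *For every measurable $\varphi:(\mathbb R^T)^m\to[0,1]$,*
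$$\mathbb E\prod_{\omega\in\{\pm1\}^m}\varphi(a_1^{\omega_1},\dots,a_m^{\omega_m})\ \ge\ (\mathbb E\varphi)^{\lambda^{-m}},$$
*where $\mathbb E\varphi$ is the mean under the standard Gaussian measure.*

*Proof.* We prove this for every $m$ by induction. The case $m=1$ is Lemma 2.2 with $p=2\lambda$.

For $m>1$, condition on the last pair and apply the induction hypothesis to $\varphi'=\varphi(\cdot,a_m^+)\,\varphi(\cdot,a_m^-)$. By Jensen's inequality, the left side is at least $(\mathbb E\varphi')^{\lambda^{-(m-1)}}$, where the expectation is now also over the last pair. Next fix the first $m-1$ arguments, apply the case $m=1$, and use Jensen's inequality again. This gives $\mathbb E\varphi'\ge(\mathbb E\varphi)^{1/\lambda}$. ∎

### 2.2 An undecided corner

**Lemma 2.5.** *Suppose $\mathbb EQ\ge q$, and let $\Pi=\prod_\omega Q(y_\omega)^L$. For every $\omega$,*
$$\mathbb E\big[\Pi\cdot(1-Q(y_\omega))\big]\ \ge\ 2\kappa\,\varepsilon^{2/3}.$$

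*Proof.* Exchanging $a_s^+$ with $a_s^-$ preserves both the joint law and $\Pi$. These exchanges act transitively on the corners. Hence the left side has the same value for every $\omega$, and we call this value $Y$.

Let $\Psi=\prod_\omega Q(y_\omega)^{L+1}\in[0,1]$. We bound $\mathbb E\Psi\,(1-\mathbb E\Psi)$ from below, and then from above in terms of $Y$.

**The mean of $\Psi$.** Put $H=q^{(L+1)\lambda^{-m}}$. Since $\mathbb E[Q^{L+1}]\ge q^{L+1}$, Lemma 2.4 gives $\mathbb E\Psi\ge H$. Also $\mathbb E\Psi\le\mathbb EQ\le1/2$. Therefore
$$H/2\ \le\ \mathbb E\Psi\,(1-\mathbb E\Psi)\ =\ \mathbb E[\Psi(1-\Psi)]+\mathrm{Var}\,\Psi.\tag{4}$$
We have $\Psi\le\Pi$ and $1-\Psi\le(L+1)\sum_\omega(1-Q(y_\omega))$, so
$$\mathbb E[\Psi(1-\Psi)]\le(L+1)2^m\,Y.\tag{5}$$

**The gradient of $Q$.** Fix $y$, and let $A$ be the set of $z$ with $f((1-\varepsilon)y+\sigma z)=1$. Differentiating the Gaussian density in a unit direction $e$ gives
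$$\partial_eF(y)=\tfrac{1-\varepsilon}{\sigma}\,\mathbb E\big[\mathbf 1_A(z)\langle z,e\rangle\big]=-\tfrac{1-\varepsilon}{\sigma}\,\mathbb E\big[\mathbf 1_{A^c}(z)\langle z,e\rangle\big].$$
By Hölder's inequality with exponents $4/3$ and $4$,
$$\|\nabla F(y)\|\le3^{1/4}\varepsilon^{-1/2}\min\{F(y),1-F(y)\}^{3/4}.$$
Both $1-F(y)$ and $F(-y)$ are at most $1-Q(y)$. It follows that
$$\|\nabla Q(y)\|\le\|\nabla F(y)\|+\|\nabla F(-y)\|\le3\,\varepsilon^{-1/2}(1-Q(y))^{3/4}.$$

**The variance of $\Psi$.** Write $y_\omega=A_\omega\xi$ for a single standard Gaussian vector $\xi$. Each $y_\omega$ is standard, so each matrix $A_\omega$ has operator norm one. Viewing $\Psi$ as a function of $\xi$, we get
$$\|\nabla\Psi\|\le(L+1)\sum_\omega\Pi\,\|\nabla Q(y_\omega)\|\le3(L+1)\varepsilon^{-1/2}\sum_\omega\big(\Pi\,(1-Q(y_\omega))\big)^{3/4},$$
where we used $\Pi\le\Pi^{3/4}$. Since $\mathrm{Var}\,\Psi\le\mathbb E|\Psi-\mathbb E\Psi|$, Lemma 2.3 and Jensen's inequality give
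$$\mathrm{Var}\,\Psi\le4(L+1)2^m\varepsilon^{-1/2}\,Y^{3/4}.\tag{6}$$

As $Y\le1$, inequalities (4), (5) and (6) imply $H/2\le5(L+1)2^m\varepsilon^{-1/2}Y^{3/4}$. Rearranging gives $Y\ge2\kappa\varepsilon^{2/3}$. ∎

### 2.3 Proof of Theorem 2.1

**Embedding the vectors in a box.** For $x\sim\mu$, the string $(x_jx_j^*)_{j\in B}$ is all ones with probability at least $\lambda$. Its law is therefore $\lambda\delta_{\mathbf 1}+(1-\lambda)\nu$ for some distribution $\nu$. By Carathéodory's theorem, the second moments of $\nu$ are those of a distribution on at most $\binom L2+1\le m$ strings. Call these strings $b^1,\dots,b^m$ and their probabilities $\nu_1,\dots,\nu_m$, allowing zeros. Then
$$x_j^*x_k^*\langle v_j,v_k\rangle=\lambda+(1-\lambda)\sum_s\nu_s\,b_j^sb_k^s.$$
Set $\omega(j)=(b_j^1,\dots,b_j^m)$ and $u_j=y_{\omega(j)}$. By (3), for either choice of $x\in\{x^*,-x^*\}$, the family $(x_jg_j)_{j\in B}$ has the same law as $(u_j)_{j\in B}$.

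**Bounding the two probabilities.** Let $D=F(1-F)$. Given $g$, each of the two values of $X_i$ has probability at least $D(g_i)$. By (2), both $\Pr[X=x]$ and $\Pr[X=x^{\oplus i}]$ are at least
$$p(x):=\mathbb E\Big[D(g_i)\prod_{j\ne i}Q(x_jg_j)\Big]=\mathbb E\Big[D(x_iu_i)\prod_{j\ne i}Q(u_j)\Big].$$
For $a,b\in[0,1]$ we have $ab(1-ab)\le a(1-a)+b(1-b)$. Taking $a=F(y)$ and $b=1-F(-y)$ shows that $Q(y)(1-Q(y))\le D(y)+D(-y)$. Hence
$$p(x^*)+p(-x^*)\ \ge\ \mathbb E\Big[(1-Q(u_i))\prod_{j\in B}Q(u_j)\Big]\ \ge\ \mathbb E\big[\Pi\cdot(1-Q(y_{\omega(i)}))\big].$$
The last step holds because each corner occurs at most $L$ times among the $u_j$. By Lemma 2.5, one of $p(x^*)$ and $p(-x^*)$ is at least $\kappa\varepsilon^{2/3}$. ∎

## 3 Improved Algorithm

We now prove Theorem 1.1. Fix an even language $\Lambda$ with $\alpha<1$, let $r\ge2$ be its largest arity, and set $L=rd$. Normalize the input so that $\sum_Cw_C=1$. A random assignment shows that $\mathrm{OPT}\ge2^{-r}$, and hence $\alpha\ge 2^{-r}$. As usual, we treat SDP solving and Gaussian sampling as exact.

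### 3.1 The Relaxation and Rounding Scheme

Let $B_i$ consist of $i$ and all variables that share a constraint with it, so $|B_i|\le L$. We strengthen (1) by adding a distribution $\mu_i$ on $\{\pm1\}^{B_i}$ for every $i$, subject to
$$\mu_i\text{ has marginal }\mu_C\text{ for every }C\ni i,\qquad \mathbb E_{\mu_i}[x_jx_k]=\langle v_j,v_k\rangle\ \text{ for } j,k\in B_i.\tag{7}$$
This is a relaxation of polynomial size for fixed $d$. Let $c\ge\mathrm{OPT}$ be its optimum, and let $\mathcal S_1$ be the solution of (1) contained in an optimal solution.

**A second SDP solution.** Greedily partition the variables into classes $I_1,\dots,I_L$ so that no constraint has two variables in the same class. Let $G$ be the Gram matrix of $\mathcal S_1$.

To *rerandomize* $I_\ell$, replace its variables by independent uniform bits in every $\mu_C$, and replace their vectors by new orthonormal vectors orthogonal to all the others. This gives a solution of (1). Its Gram matrix $G^\ell$ is block diagonal, with the identity on $I_\ell$ and a principal submatrix of $G$ elsewhere. Let $\mathcal S_2$ be the average of these $L$ solutions. Its Gram matrix satisfies
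$$G'=\frac1L\sum_\ell G^\ell\ \succeq\ \frac1L\,I.\tag{8}$$

**Choosing a rounding function.** The next lemma is our only source of information about good roundings. Its proof is deferred to Section 3.4. Put
$$q=\alpha/r^2,\qquad K=8(r+1)/\alpha.$$

**Lemma 3.1.** *For every $0<\varepsilon\le1/K$ there is an explicit finite family $\mathcal F_\varepsilon$ of rounding functions with the following property. For every instance of total weight one and every solution of (1) with value $c_0$, some $f\in\mathcal F_\varepsilon$ has an $(f,\varepsilon)$-rounding $X$ that satisfies one of the following:*

*(a) $\mathbb E\,\mathrm{val}(X)\ge\alpha c_0+\varepsilon$;*

*(b) $\mathbb E\,\mathrm{val}(X)\ge\alpha c_0-K\varepsilon$ and $\mathbb EQ\ge q$.*

We choose the remaining parameters in this order:
$$\beta=\frac{q^{L^2}}L,\qquad \varepsilon_2=\frac{\beta(1-\alpha)2^{-r}}{K+2},\qquad \eta=\frac{\varepsilon_2}2,\qquad \lambda=\frac{\eta}{2^{L+1}r},$$
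$$\kappa=\kappa(L,\lambda,q),\qquad \varepsilon_1=\Big(\frac{\kappa\eta}{2L(K+1)}\Big)^3.$$
Then $\varepsilon_1\le\eta\le\varepsilon_2\le1/K$. Moreover $\lambda=\exp(-O(d^2))$, so $\lambda^{-L^2}=\exp(O(d^4))$ and $\varepsilon_1=\exp(-\exp(O(d^4)))$.

Finally, let $\Delta_i(x)=\mathrm{val}(x^{\oplus i})-\mathrm{val}(x)$. It depends only on the bits in $B_i$.

> **Algorithm 1: Rounding with local improvement**
>
> 1. Solve (1) with the constraints (7), and form $\mathcal S_1$ and $\mathcal S_2$.
> 2. For each $t\in\{1,2\}$ and each $f\in\mathcal F_{\varepsilon_t}$:
>    - Sample the $(f,\varepsilon_t)$-rounding $X$ of $\mathcal S_t$.
>    - For each $\ell\le L$, obtain $X^\ell$ from $X$ by flipping every $i\in I_\ell$ with $\Delta_i(X)>0$.
> 3. Output the best assignment found.

**Claim 3.2.** *In Step 2, $\max_\ell\mathrm{val}(X^\ell)\ge\mathrm{val}(X)+\mathrm{Gain}(X)$, where*
$$\mathrm{Gain}(X)=\frac1L\sum_i(\Delta_i(X))_+.$$

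*Proof.* No constraint has two variables in $I_\ell$, so $\mathrm{val}(X^\ell)-\mathrm{val}(X)=\sum_{i\in I_\ell}(\Delta_i(X))_+$. Average over $\ell$. ∎

### 3.2 Expected local gain

The analysis splits according to how much single flips change the SDP's local assignments. Define
$$M=\sum_i\mathbb E_{x\sim\mu_i}|\Delta_i(x)|.$$

**Lemma 3.3 (Gain from $\mathcal S_1$).** *Suppose $M\ge\eta$. Let $X$ be an $(f,\varepsilon)$-rounding of $\mathcal S_1$ with $\mathbb EQ\ge q$. Then*
$$\mathbb E\,\mathrm{Gain}(X)\ \ge\ \frac{\kappa\eta}{2L}\,\varepsilon^{2/3}.$$

*Proof.* Let $W_i=\sum_{C\ni i}w_C$. Then $|\Delta_i|\le W_i$ and $\sum_iW_i\le r$.

Since $\lambda\le2^{-L}$, some assignment has $\mu_i$-probability at least $\lambda$. Among such assignments, let $x^{(i)}$ maximize $|\Delta_i|$. The assignments of smaller probability have total mass at most $2^L\lambda$. Thus
$$\sum_i|\Delta_i(x^{(i)})|\ \ge\ M-2^L\lambda r\ \ge\ \eta/2.$$

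By (7), Theorem 2.1 applies to $B_i$, $\mu_i$ and $x^{(i)}$. It gives $x\in\{\pm x^{(i)}\}$ such that $X$ restricted to $B_i$ equals each of $x$ and $x^{\oplus i}$ with probability at least $\kappa\varepsilon^{2/3}$. Because $\Lambda$ is even, $\Delta_i(x)=\Delta_i(x^{(i)})$. Also $\Delta_i(x^{\oplus i})=-\Delta_i(x)$. So one of these two outcomes has $\Delta_i=|\Delta_i(x^{(i)})|$, and
$$\mathbb E(\Delta_i(X))_+\ \ge\ \kappa\varepsilon^{2/3}\,|\Delta_i(x^{(i)})|.$$
Summing over $i$ and dividing by $L$ proves the lemma. ∎

**Lemma 3.4 (Gain from $\mathcal S_2$).** *The value of $\mathcal S_2$ is at least $c-M$. If $X$ is an $(f,\varepsilon)$-rounding of $\mathcal S_2$ with $\mathbb EQ\ge q$, then*
$$\mathbb E\,\mathrm{Gain}(X)\ \ge\ \beta\,\big(\mathrm{OPT}-\mathbb E\,\mathrm{val}(X)\big).$$

*Proof.* Rerandomizing $I_\ell$ affects at most one variable of each constraint, and flips it with probability $1/2$. By (7), this changes the SDP value by exactly $\frac12\sum_{i\in I_\ell}\mathbb E_{\mu_i}\Delta_i$, which is at least $-M$. Averaging over $\ell$ gives the first statement.

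By (8), the inputs $(1-\varepsilon)g_j+\sigma z_j$ to $f$ have covariance $\widetilde G\otimes I_T$, where
$$\widetilde G=(1-\varepsilon)^2G'+\sigma^2I\ \succeq\ \tfrac1L\,I.$$
By (2), each $X_j$ takes each value with probability at least $q$. Lemma 2.2 with $p=1/L$ now shows that $X$ takes every assignment on $B_i$ with probability at least $q^{L^2}$. Since $\Delta_i(x^{\oplus i})=-\Delta_i(x)$, we conclude that
$$\mathbb E\,\mathrm{Gain}(X)\ \ge\ \beta\sum_i\max_x|\Delta_i(x)|.$$
Any assignment can be turned into an optimal one by flipping each variable at most once. So the last sum is at least $\mathrm{OPT}-\mathrm{val}(X)$ for every outcome $X$. ∎

### 3.3 From local gain to the main theorem

*Proof of Theorem 1.1.* Let $\mathrm{ALG}$ be the expected value of the output. We show that $\mathrm{ALG}\ge\alpha\,\mathrm{OPT}+\varepsilon_1$. Since $\mathrm{OPT}\le1$, the theorem then holds with $\gamma=\varepsilon_1$.

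**Case 1: $M\ge\eta$.** Apply Lemma 3.1 to $\mathcal S_1$ with $\varepsilon=\varepsilon_1$. If (a) holds, we are done. If (b) holds, Claim 3.2 and Lemma 3.3 give
$$\mathrm{ALG}\ \ge\ \alpha c-K\varepsilon_1+\frac{\kappa\eta}{2L}\,\varepsilon_1^{2/3}\ =\ \alpha c+\varepsilon_1,$$
by the choice of $\varepsilon_1$.

**Case 2: $M<\eta$.** By Lemma 3.4, $\mathcal S_2$ has value at least $\mathrm{OPT}-\eta$. Apply Lemma 3.1 to $\mathcal S_2$ with $\varepsilon=\varepsilon_2$, and let $s=\mathbb E\,\mathrm{val}(X)$ for the resulting rounding.

If (a) holds, then $\mathrm{ALG}\ge s\ge\alpha\,\mathrm{OPT}-\eta+\varepsilon_2=\alpha\,\mathrm{OPT}+\eta$.

If (b) holds, then $s\ge\alpha\,\mathrm{OPT}-(K+1)\varepsilon_2$. Claim 3.2 and Lemma 3.4 give
$$\mathrm{ALG}\ \ge\ (1-\beta)s+\beta\,\mathrm{OPT}\ \ge\ \alpha\,\mathrm{OPT}+\beta(1-\alpha)\,\mathrm{OPT}-(K+1)\varepsilon_2.$$
Since $\mathrm{OPT}\ge2^{-r}$, the right side is at least $\alpha\,\mathrm{OPT}+\varepsilon_2$.

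The families $\mathcal F_{\varepsilon_1}$ and $\mathcal F_{\varepsilon_2}$ depend only on $\Lambda$ and $d$, so the algorithm runs in polynomial time. ∎

### 3.4 Proof of Lemma 3.1

The first part of the proof is the variable-folding argument of Raghavendra and Steurer [RS09], which we include in the form that we need. The second part forces $\mathbb EQ$ to be large by adding one constraint to the instance.

**The family.** Let $\tau=\varepsilon^r/(2r^2)$. For unit vectors $v_j,v_k$, the quantity $\langle g_j,g_k\rangle/T$ has mean $\langle v_j,v_k\rangle$ and variance at most $2/T$. By Chebyshev's inequality, we can choose $T=T(r,\tau)$ with the following property. For any $r$ unit vectors, with probability at least $1-\tau$, all inner products among the normalized projections $g_j/\|g_j\|$ are within $\tau$ of the original ones.

Let $N$ be a finite $\tau$-net of the unit sphere in $\mathbb R^T$, and let $\pi(y)$ be the point of $N$ nearest to $y/\|y\|$. Define
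$$\mathcal F_\varepsilon=\{a\circ\pi\ :\ a:N\to\{\pm1\}\}.$$

**Folding.** We claim that for every instance of total weight $W$, of any degree, and every solution of (1) with value $c_0$, some $f\in\mathcal F_\varepsilon$ satisfies
$$\mathbb E\,\mathrm{val}(X)\ \ge\ \alpha c_0-(r+1)\varepsilon W.\tag{9}$$

First smooth the solution. In each $\mu_C$, resample each bit uniformly and independently with probability $\varepsilon$, and call the result $\tilde\mu_C$. Let $\tilde v_j=(1-\varepsilon)v_j+\sigma e_j$, where the $e_j$ are new orthonormal directions. This is a solution of (1) with value at least $c_0-r\varepsilon W$. If $C$ has arity $k$, every assignment has $\tilde\mu_C$-probability at least $(\varepsilon/2)^k$. The Gaussian projections of the $\tilde v_j$ are $\tilde g_j=(1-\varepsilon)g_j+\sigma z_j$.

Call a tuple $(p_j)_{j\in C}$ of net points *good for $C$* if
$$\delta_{jl}:=\langle p_j,p_l\rangle-\langle\tilde v_j,\tilde v_l\rangle$$
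has absolute value at most $3\tau$ for all distinct $j,l\in C$. The tuple $(\pi(\tilde g_j))_{j\in C}$ is good with probability at least $1-\tau$. A good tuple has distinct points, since $(1-\varepsilon)^2+3\tau<1$.

Form a new instance whose variables are the points of $N$. For every $C$ and every tuple good for $C$, apply $P_C$ to that tuple. Give this constraint weight $w_C$ times the probability that $(\pi(\tilde g_j))_{j\in C}$ equals the tuple.

To solve (1) on the new instance, use each net point as its own vector, and give a good tuple the distribution
$$\mu'(x)=\tilde\mu_C(x)+2^{-k}\sum_{j<l}\delta_{jl}\,x_jx_l.$$
Here $\sum_{j<l}|\delta_{jl}|\le\frac34\varepsilon^r$, so $\mu'$ is nonnegative. It has total mass one and the required second moments, and it changes the expectation of $P_C$ by at most $\frac34\varepsilon$. As $\tau\le\varepsilon/4$, the new instance has SDP value at least $c_0-(r+1)\varepsilon W$.

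By the definition of $\alpha$, some assignment $a:N\to\{\pm1\}$ has value at least $\alpha c_0-(r+1)\varepsilon W$ on the new instance. Predicates are nonnegative, so the expected value of the $(a\circ\pi,\varepsilon)$-rounding on the original instance is at least as large. This proves (9).

**Separating antipodal vectors.** Since $\alpha<1$, some $P_0\in\Lambda$ rejects the all-ones assignment. Being even, it rejects both constant assignments. Let $x^0$ satisfy $P_0$, so that $x^0$ contains both signs.

Add to the given instance one $P_0$-constraint on new variables, with weight $\theta=6(r+1)\varepsilon/\alpha\le1$. Give it the distribution concentrated on $x^0$ and the vectors $x^0_jv$, for some unit vector $v$. The enlarged solution has value $c_0+\theta$, and the total weight is at most $2$. By (9), some $f\in\mathcal F_\varepsilon$ satisfies
$$s+\theta s_0\ \ge\ \alpha c_0+\alpha\theta-2(r+1)\varepsilon,$$
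where $s$ is the expected value on the original instance and $s_0$ is the probability that the new constraint is satisfied.

If $s_0<\alpha/2$, then $s\ge\alpha c_0+(r+1)\varepsilon$, and (a) holds.

Suppose instead that $s_0\ge\alpha/2$. Since $s_0\le1$, we have $s\ge\alpha c_0-\theta-2(r+1)\varepsilon\ge\alpha c_0-K\varepsilon$. Whenever the new constraint is satisfied, its labels are not all equal, so $X_j\ne X_l$ for some pair with $x_j^0=1$ and $x_l^0=-1$. There are at most $r^2/4$ such pairs. Each has antipodal vectors, and so disagrees with probability exactly $2\,\mathbb EQ$. Hence $\alpha/2\le(r^2/2)\,\mathbb EQ$. This says that $\mathbb EQ\ge q$, and (b) holds. ∎

### 3.5 A language with no gain

*Proof of Proposition 1.2.* We use two standard facts.

First, there are constants $R\ge2$ and $D$ for which the following Label Cover problem is NP-hard [ALMSS98, Raz98, Fei98]. The input is a biregular bipartite graph $(U,W,E)$ with degrees at most $D$, and a relation $\rho_e\subseteq[R]^2$ for each edge. One must distinguish whether some labeling satisfies all edges or every labeling satisfies at most $1/8$ of them.

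Second, for some constant $D'$, one can build in polynomial time a $D'$-regular multigraph on any vertex set, loops allowed, whose nontrivial normalized eigenvalues have absolute value at most $1/4$. For instance, add loops to the expanders used in [Din07] and take a power. Build such a graph on $U$.

**The construction.** Give each vertex of $U\cup W$ a block of $R$ Boolean variables. A block *encodes* the label $\ell$ if its only $-1$ is in position $\ell$. Constant blocks encode no label.

For every edge $e=(u,w)$, every expander neighbor $z$ of $u$ (with multiplicity), and every $b\in\{\pm1\}$, add a constraint on the blocks of $u$, $w$ and $z$. If $z=u$, that block is used once. The constraint is satisfied if either

1. all of its variables equal $b$, or
2. all of its blocks encode labels, and the labels of $u$ and $w$ satisfy $\rho_e$.

All constraints have equal weight, with total weight one. The possible predicates form a finite language $\Lambda_0$, and the degree is at most $d_0=4DD'$. Every predicate in $\Lambda_0$ accepts a constant assignment. So in any instance over $\Lambda_0$, one of the two constant assignments satisfies at least half of the weight.

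**Completeness and soundness.** A labeling that satisfies every edge gives an assignment of value one.

Now suppose that every labeling satisfies at most $1/8$ of the edges, and fix any assignment. Let $A\subseteq U$ be the set of vertices whose blocks encode labels, and let $p=|A|/|U|$. In a random triple $(u,w,z)$, the edge $(u,w)$ is uniform, $u$ is uniform in $U$, and $z$ is a random expander neighbor of $u$.

Condition 1 requires $u\notin A$ and holds for at most one value of $b$. It therefore accounts for weight at most $(1-p)/2$.

Condition 2 accounts for weight at most $1/8$. By the expander mixing lemma, its weight is also at most $\Pr[u,z\in A]\le p^2+p/4$. The first bound is at most $p/2$ when $p\ge1/4$, and the second is at most $p/2$ when $p\le1/4$.

The total value is thus at most $(1-p)/2+p/2=1/2$. ∎
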